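# Landau modes of a self-gravitating slab as collisionless limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Landau modes of the isothermal slab, a spatially inhomogeneous equilibrium of the gravitational Vlasov–Poisson system, are limits of eigenvalues of the linearized Vlasov–Poisson–Fokker–Planck operator as the collision rate tends to zero. For self-gravitating systems this had been shown only on a homogeneous background. We also prove that strictly damped modes exist. The main tool is a complex dilation of phase space, in coordinates in which all orbits are circles.

## 1. Introduction and statement of results

The damped modes of a collisionless stellar system are not eigenvalues. They are zeros of an analytically continued dispersion function. Ng and Bhattacharjee [NB] argued that arbitrarily weak collisions turn them into eigenvalues. Their calculation assumes a homogeneous background, which is not an equilibrium for an attractive force. Here we prove the statement for a true equilibrium, with the exact Newtonian interaction.

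Consider the plane-symmetric system
$$\partial_tF+v\partial_xF-\partial_x(\Psi+\Psi_{\rm ext})\,\partial_vF=\nu\,\partial_v(\partial_vF+vF),\qquad \Psi(x)=\tfrac12\iint|x-x'|F(x',v)\,dx'dv,$$
with collision rate $\nu\ge0$. Put
$$\Phi(x)=2\log\cosh(x/\sqrt2),\qquad \mu=(2\pi)^{-1/4}e^{-v^2/4-\Phi/2},$$
so that $\Phi''=e^{-\Phi}$. If $\Psi_{\rm ext}=(1-\sigma)\Phi$, then $F=\sigma\mu^2$ is stationary for every $\nu$. For $\sigma=1$ this is the isolated isothermal slab of Spitzer [Sp]. For $0<\sigma<1$, a fraction $1-\sigma$ of the field comes from a fixed halo.

Writing $F=\sigma(\mu^2+\mu u)$ and linearizing, we obtain $i\partial_tu=P_\nu u$ on $H=L^2(\mathbb R^2_{x,v})$, where
$$P_\nu=-i(T+\nu N+\sigma K),\qquad T=v\partial_x-\Phi'\partial_v,\qquad N=-\partial_v^2+\tfrac14v^2-\tfrac12,$$
$$Ku=v\mu\,\mathcal Gu,\qquad \mathcal Gu(x)=\tfrac12\iint\operatorname{sgn}(x-x')\,(\mu u)(x',v')\,dx'dv'.$$
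Domains are given in §2. The operator $K$ is Hilbert–Schmidt. The orbital frequencies fill $(0,1]$, so the essential spectrum of $P_0$ is $\mathbb R$. The *dispersion function* is the regularized determinant
$$D(z)=\det{}_2\big(I+\sigma(T-iz)^{-1}K\big),\qquad \operatorname{Im}z>0,$$
and the *Landau modes* are the zeros of its continuation.

**Theorem 1.** *There is a connected open set $\Omega\subset\mathbb C$ containing the open first quadrant, the set $(0,\infty)\setminus\mathbb N$, and a sector $\{0<|z|<\delta,\ |\arg z|<\delta\}$, with the following properties for every $\sigma\in\mathbb R$.*

*The function $D$ continues holomorphically from the first quadrant to $\Omega$. Let $U\Subset\Omega$ be a disc with $D\ne0$ on $\partial U$. Then, for small $\nu>0$, the spectrum of $P_\nu$ in $U$ consists of eigenvalues, and their total algebraic multiplicity equals the number of zeros of $D$ in $U$.*

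**Remarks.** 1. The set $\Omega$ is given explicitly in §2. The excluded integers are the harmonics of the frequency at the bottom of the well. Negative frequencies are covered by the symmetry $z\mapsto-\bar z$.

2. Theorem 4 in §4 is a more precise version. It identifies the Landau modes with poles of the continued resolvent of $P_0$ and gives convergence of resolvents.

3. No smallness or stability is assumed. Negative $\sigma$ describes a plasma confined by a fixed background charge.

4. Spherical systems and other collision operators are not treated here.

The next result gives an eigenvalue of $P_\nu$ whose damping rate has a positive limit as $\nu\to0$. It describes the slab sloshing in a light halo.

**Theorem 2.** *If $1-\sigma>0$ is small, then $D$ has a zero $z(\sigma)\in\Omega$ with*
$$z(\sigma)=\sqrt{2(1-\sigma)/3}+O(1-\sigma),\qquad \operatorname{Im}z(\sigma)<0.$$

The slab is also an equilibrium in three dimensions, and Theorem 1 concerns horizontal wave vector $k=0$. The remaining wave vectors are easier. The corresponding operator $P_\nu^k$ and dispersion function $D^k$ are defined in §6.

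**Theorem 3.** *For $k\in\mathbb R^2\setminus\{0\}$, the function $D^k$ is entire, and the conclusion of Theorem 1 holds for $P_\nu^k$ with $\Omega=\mathbb C$. If $\sigma=1$ and $|k|-1/\sqrt2>0$ is small, then $D^k$ has a zero with $\operatorname{Im}z<0$.*

For homogeneous plasmas the collisionless limit was studied by Lenard–Bernstein [LB] and Ng–Bhattacharjee–Skiff [NBS]. The gravitational versions, [NB] and Polyachenko–Shukhman [PS], use the homogeneous model, in which the problem reduces to an ordinary differential equation in $v$. Damped modes of inhomogeneous systems have been computed numerically by Weinberg [We] and Fouvry–Prunet [FP] for spheres, and by Widrow–Bonner [WB] for the slab. Rigorous work on such systems has addressed undamped modes and decay in time: see Hadžić–Rein–Straub [HRS], Hadžić–Rein–Schrecker–Straub [HRSS] and Faou–Horsin–Rousset [FHR]. To our knowledge, neither the collisionless limit nor the existence of a damped mode had been proved for a self-gravitating equilibrium.

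Analogous limits are known for Anosov flows (Dyatlov–Zworski [DZ]), Schrödinger operators (Zworski [Z2]), operators of order zero (Galkowski–Zworski [GZ]) and shear flows (Jézéquel–Wang [JW]). We use the dilation method of Aguilar–Combes [AC], and the technique of [Z2] of bounding the scaled resolvent uniformly in the small parameter. Dilations have also been applied to the Kramers–Fokker–Planck operator at fixed friction by Wang [Wa].

Three features of the present problem need new arguments. Every positive frequency resonates with infinitely many orbital harmonics. The diffusion is degenerate and couples these harmonics. Finally, the Newtonian kernel is not smooth, so the deformation has to respect it as well as the orbits.

**Notation.** We write $\langle y\rangle=(1+|y|^2)^{1/2}$. The norm $\|\cdot\|$ and the pairing $\langle\cdot,\cdot\rangle$, when they carry no subscript, are those of unweighted $L^2$ in the variables $(y,v)$ introduced below. For $\det_2$ and its continuity in the Hilbert–Schmidt norm see [Si, Chapter 9]. For Fredholm and perturbation theory see [Ka].

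## 2. Complex scaling in phase space

Put $y=\operatorname{sgn}(x)\sqrt{2\Phi(x)}$, $Z=(y,v)$ and $\rho=|Z|$. Since $(\Phi')^2=2(1-e^{-\Phi})$, we have
$$T=m^{-1}R,\qquad R=v\partial_y-y\partial_v,\qquad m(y)=\frac{dx}{dy}=\Big(\frac{s}{1-e^{-s}}\Big)^{1/2},\quad s=\frac{y^2}2 .$$
Moreover $H=L^2(m\,dy\,dv)$ and $\mu=(2\pi)^{-1/4}e^{-\rho^2/4}$. Dilations of $Z$ commute with the rotation field $R$ and preserve $\operatorname{sgn}(x-x')=\operatorname{sgn}(y-y')$. We write $f_\alpha(Z)=f(e^\alpha Z)$.

**Lemma 1.** *The function $m_\alpha$ is holomorphic in $\alpha$ for $|\operatorname{Im}\alpha|<\pi/8$. Locally uniformly in this strip,*
$$|\partial_y^jm_\alpha|\le C_j\langle y\rangle,\qquad \operatorname{Re}(e^{\pm2\alpha}m_\alpha)\ge\langle y\rangle/C,\qquad \lim_{|y|\to\infty}\frac{m_\alpha(y)}{|y|}=\frac{e^\alpha}{\sqrt2}.$$
*If $0<\theta<\pi/8$ and $y\ne0$, then $0<\arg m_{i\theta}(y)<2\theta$.*

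*Proof.* We use
$$\frac s{1-e^{-s}}=1+\frac s2+\sum_{n\ge1}\frac{2s^2}{s^2+4\pi^2n^2}.$$
If $\arg s=2\theta$, every term after the first has argument in $(0,4\theta)$. This proves the last assertion. It also shows that $m_\alpha\neq0$ and $|\arg m_\alpha|\le2|\operatorname{Im}\alpha|$. The other claims follow from the decay of $e^{-s}$ and Cauchy's estimates. ∎

Fix $\theta\in(0,\pi/8)$ for the rest of the paper. Define the complex period and a sector by
$$\tau(\rho)=\int_0^{2\pi}m_{i\theta}(\rho\sin\psi)\,d\psi,\qquad \Sigma=\{-ire^{-i\beta}:\ r\ge0,\ 0\le\beta\le2\theta\}.$$
Then $\tau(0)=2\pi$, we have $0<\arg\tau(\rho)<2\theta$ for $\rho>0$, and $\arg\tau(\rho)\to\theta$ as $\rho\to\infty$. Consider
$$\{z\ne0:\ -\theta<\arg z<\pi/2,\ \ z\tau(\rho)\notin2\pi\mathbb Z+\Sigma\ \text{ for all }\rho\ge0\}.\tag{2.1}$$
This set is open, because $\operatorname{Im}(z\tau(\rho))>0$ for large $\rho$, locally uniformly in $z$. It contains the first quadrant and $(0,\infty)\setminus\mathbb N$.

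It also contains $\mathcal C_\delta=\{0<|z|<\delta,\ |\arg z|<\delta\}$ for small $\delta$. Indeed, for $\rho\ge1$ we have $\arg\tau\ge c>\delta$, so $\operatorname{Im}(z\tau)>0$. For $\rho\le1$ the number $z\tau$ is small and lies in the right half-plane, while $2\pi\mathbb Z+\Sigma$ coincides with $\Sigma$ near $0$.

We define $\Omega$ to be the component of (2.1) containing the first quadrant.

For $0\le\nu\le1$, let $X_\nu$ be the Hilbert space with norm
$$\|u\|_{X_\nu}^2=\int\langle y\rangle\big(|u|^2+\nu|\partial_vu|^2+\nu v^2|u|^2\big)\,dy\,dv .$$
Let $X_\nu'$ be its dual for the unweighted pairing, and give $W_\nu=\{u\in X_\nu:Ru\in X_\nu'\}$ the graph norm. Radial cutoffs and radial mollifiers commute with $R$ and converge strongly to the identity on $X_\nu$ and $X_\nu'$. Hence $C_c^\infty$ is dense in $W_\nu$.

We define $A_\nu=T+\nu N$, and with it $P_\nu$, on $\{u\in W_\nu:A_\nu u\in H\}$. The scaled version of $m(A_\nu-iz)$ is the bounded operator
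$$Q_{\nu,\alpha}(z)=R+m_\alpha(\nu N_\alpha-iz):W_\nu\to X_\nu',\qquad N_\alpha=-e^{-2\alpha}\partial_v^2+\tfrac14e^{2\alpha}v^2-\tfrac12 .$$
The scaled version of $K$ is
$$K_\alpha u=\tfrac12e^{3\alpha}v\mu_\alpha\iint\operatorname{sgn}(y-y')\,(\mu_\alpha m_\alpha u)(y',v')\,dy'dv',$$
a holomorphic family of Hilbert–Schmidt operators on $H$.

For real $t$, the map $d_tu=u_t$ is an isomorphism of each of these spaces, and
$$d_tQ_{\nu,\alpha}d_t^{-1}=Q_{\nu,\alpha+t},\qquad d_tK_\alpha d_t^{-1}=K_{\alpha+t}.\tag{2.2}$$

## 3. The scaled Kramers operator

In this section $Q=Q_{\nu,\alpha}(z)$ and $h=\sqrt\nu$. The parameters $\alpha$ and $z$ range over compact sets, and $\chi$ denotes a radial function in $C_c^\infty(\mathbb R^2)$.

Let $\varphi$ be real and smooth, and let $u\in C_c^\infty$. Integration by parts and Lemma 1 give
$$\operatorname{Re}\langle Qu,e^{-2\varphi}u\rangle\ge\int e^{-2\varphi}\big(c\nu\langle y\rangle|\partial_vu|^2+V_\varphi|u|^2\big)\,dy\,dv,\tag{3.1}$$
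where
$$V_\varphi=R\varphi+\operatorname{Im}(zm_\alpha)+c\nu\langle y\rangle v^2-C\nu\langle y\rangle\big(1+|\partial_v\varphi|^2\big).$$
We use this in two ways.

**(a)** Suppose that $\varphi$ and $\partial_v\varphi$ are bounded, that $V_\varphi\ge c_0\langle y\rangle(1+\nu v^2)$ for $\rho\ge\rho_0$, and that $\chi=1$ for $\rho\le\rho_0$. Since $\|Ru\|_{X'_\nu}\le\|Qu\|_{X'_\nu}+C\|u\|_{X_\nu}$, we obtain
$$\|u\|_{W_\nu}\le C\big(\|Qu\|_{X_\nu'}+\|\chi u\|\big).\tag{3.2}$$

**(b)** Suppose that $\operatorname{Im}(zm_\alpha)\ge c_0\langle y\rangle$ everywhere. Taking $\varphi=0$ shows that $Q$ and its formal adjoint are coercive on $X_\nu$, uniformly for small $\nu\ge0$. Then $Q$ is injective by density and surjective by the Hahn–Banach theorem, and its inverse is uniformly bounded. This applies when $\alpha=0$ and $\operatorname{Im}z>0$, and when $\alpha=i\theta$ and $0<\arg z<\pi/2$. In particular the accretive operator $A_\nu$ is maximal accretive.

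On the real axis and below it, (b) fails near $y=0$. To handle this we first control high frequencies by a uniform version of the usual kinetic regularity estimate (compare [Bo]).

**Lemma 2.** *For $0<\nu\le1$ we have $\big\||h\nabla|^{1/3}\chi u\big\|\le C_\chi\|u\|_{W_\nu}$.*

*Proof.* Let $f=\chi u$. By duality, $Rf=\chi Ru=g+h\partial_vG$ with $\|g\|+\|G\|\le C\|u\|_{W_\nu}$. Take Fourier transforms and restrict to the circle $r(\cos\psi,\sin\psi)$. With $b=hr$,
$$\pm\partial_\psi\hat f=\hat g+ib\sin\psi\,\hat G .$$
By Plancherel's theorem it suffices to prove, in $L^2(\mathbb S^1)$,
$$b^{2/3}\|\hat f\|^2\le C\big(\|\hat f\|^2+\|b\sin\psi\,\hat f\|^2+\|\hat g\|^2+\|\hat G\|^2\big).$$
This is trivial for $b\le1$. For $b\ge1$ put $\epsilon=b^{-2/3}$ and $p=\epsilon\cos\psi\,\arctan(\epsilon^{-1}\sin\psi)$. Then $|p|\le\pi\epsilon/2$ and $1\le p'+3\epsilon^{-2}\sin^2\psi$. Integrating by parts, and using $\epsilon^{-2}b^{-2}=\epsilon$,
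$$\|\hat f\|^2\le\pi\epsilon\big(\|\hat g\|\|\hat f\|+\|\hat G\|\|b\sin\psi\,\hat f\|\big)+3\epsilon\|b\sin\psi\,\hat f\|^2.\qquad∎$$

The next lemma is the main estimate. At bounded semiclassical frequencies we invert $Q$ by averaging over the periodic flow of $R$, in the manner of Weinstein [Wn].

**Lemma 3.** *Let $\Omega'\Subset\Omega$. There are $\nu_0,C>0$ such that, for $0\le\nu\le\nu_0$ and $z\in\Omega'$, the operator $Q_{\nu,i\theta}(z)$ is invertible and*
$$\|Q_{\nu,i\theta}(z)^{-1}\|_{X_\nu'\to W_\nu}\le C.$$

*Proof.* We may assume that $\Omega'$ is connected and meets the first quadrant. By (b) and the method of continuity, it suffices to prove
$$\|u\|_{W_\nu}\le C\|Qu\|_{X_\nu'},\qquad u\in C_c^\infty.\tag{3.3}$$
We may also assume $\nu>0$. The case $\nu=0$ follows by letting $\nu\to0$ for fixed $u$, since $\|\cdot\|_{X_0}\le\|\cdot\|_{X_\nu}$ and $\|\cdot\|_{X_\nu'}\le\|\cdot\|_{X_0'}$.

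*Large energies.* We have $-\theta<\arg z<\pi/2$ and $\arg m_{i\theta}(y)\to\theta$. Hence there are $c_1,C_1,y_0>0$ with
$$\operatorname{Im}(zm_{i\theta})\ge c_1\langle y\rangle-C_1\mathbf 1_{|y|\le y_0}.$$
Take $\beta(y)=2y_0\arctan(y/y_0)$ and $\varphi=2C_1\beta(y)v\langle Z\rangle^{-2}$. For large $\rho$,
$$R\varphi=2C_1\frac{\beta'v^2-y\beta}{\langle Z\rangle^2}\ge C_1\mathbf 1_{|y|\le y_0}-\frac C{\langle Z\rangle}.$$
Thus (a) gives (3.2) for small $\nu$, with $\chi$ and $C$ independent of $\nu$.

*Bounded frequencies.* Let $\operatorname{Op}$ be the semiclassical Weyl quantization with parameter $h$, and let $\zeta=(\xi,\eta)$ be dual to $Z$. Then
$$Q=R+\operatorname{Op}(b)+h^2m_{i\theta}\big(\tfrac14e^{2i\theta}v^2-\tfrac12\big),\qquad b=m_{i\theta}(y)\big(e^{-2i\theta}\eta^2-iz\big).$$
The group $e^{tR}$ acts by rotations. Hence $e^{2\pi R}=I$ and $e^{-tR}\operatorname{Op}(b)e^{tR}=\operatorname{Op}(b_t)$, where $b_t$ is obtained by rotating both $Z$ and $\zeta$.

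By Lemma 1, $-ie^{-2i\theta}m_{i\theta}$ takes values in the convex cone $\Sigma$. Therefore
$$\int_0^{2\pi}b_t\,dt=-i\big(z\tau(\rho)-\varsigma\big),\qquad \varsigma=\varsigma(Z,\zeta)\in\Sigma .$$
By (2.1), $\exp(-\int_0^{2\pi}b_t\,dt)\ne1$ at every point of $\mathbb R^4$. Given $q\in C_c^\infty(\mathbb R^4)$, we can therefore define
$$c_t=\frac{q\,\exp(-\int_0^tb_s\,ds)}{1-\exp(-\int_0^{2\pi}b_s\,ds)}\in C_c^\infty(\mathbb R^4),\qquad B=\int_0^{2\pi}\operatorname{Op}(c_t)e^{-tR}\,dt .$$
Then $c_0-c_{2\pi}=q$ and $\partial_tc_t=-c_tb_t$. Integration by parts in $t$ gives
$$B\big(R+\operatorname{Op}(b)\big)=\operatorname{Op}(q)+\int_0^{2\pi}\big(\operatorname{Op}(c_t)\operatorname{Op}(b_t)-\operatorname{Op}(c_tb_t)\big)e^{-tR}\,dt .$$

The symbols $c_t$ have compact support, and all derivatives of $b_t$ are $O(\langle(Z,\zeta)\rangle^3)$. The composition and boundedness theorems [Z1, Theorems 4.18 and 4.23] show that the last integral is $O(h)$ on $L^2$. They also show that the remaining term of $Q$ contributes $O(h^2)$ to $BQ$, and that $B^*:L^2\to X_\nu$ is uniformly bounded. Consequently
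$$\|\operatorname{Op}(q)u\|\le C_q\big(\|Qu\|_{X_\nu'}+h\|u\|\big).\tag{3.4}$$

*Conclusion.* Let $\kappa\in C_c^\infty(\mathbb R^2;[0,1])$ equal $1$ on the unit disc, and take $q=\chi(Z)\kappa(\zeta/\Lambda)$. Then $\kappa(-ih\nabla/\Lambda)\chi=\operatorname{Op}(q)+O_\Lambda(h)$ on $L^2$. Lemma 2 and (3.4) give
$$\|\chi u\|\le C_\Lambda\big(\|Qu\|_{X_\nu'}+h\|u\|\big)+C\Lambda^{-1/3}\|u\|_{W_\nu}.$$
Insert this in (3.2). Choosing first $\Lambda$ large and then $h$ small proves (3.3). ∎

For fixed $\nu>0$ the scaling can be removed. Choose $\theta<\theta'<\pi/8$ and put $\mathcal A=\{|\operatorname{Re}\alpha|<1,\ |\operatorname{Im}\alpha|<\theta'\}$.

**Lemma 4.** *For every $L>0$ there is $\nu_1>0$ with the following property. If $0<\nu\le\nu_1$ and $|z|<L$, then $Q_{\nu,\alpha}(z)$ is invertible either for all $\alpha\in\mathcal A$ or for none.*

*Proof.* Let $\beta$ be smooth and odd, with $0\le\beta\le1$ on $[0,\infty)$ and $\beta=1$ on $[1,\infty)$. Take
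$$\varphi=-\lambda h^{-1}\beta(y)\arctan(hv),$$
so that $|\partial_v\varphi|\le\lambda$. For $|y|\ge1$ we have $R\varphi=\lambda|y|/(1+\nu v^2)$, and so
$$V_\varphi\ge\langle y\rangle\Big(\frac{\lambda}{2(1+\nu v^2)}+c\nu v^2-CL-C\nu(1+\lambda^2)\Big).$$
Choose $\lambda$ large and then $\nu$ small. The right side is then at least $c_0\langle y\rangle(1+\nu v^2)$. For $|y|\le1$ we have $V_\varphi\ge c\nu v^2-C_\nu\langle v\rangle$. Thus (3.2) holds, with $C$ and $\chi$ depending on $\nu$.

By Lemma 2, the map $u\mapsto\chi u$ is compact from $W_\nu$ to $L^2$. Hence $Q_{\nu,\alpha}(z)$ is semi-Fredholm for $\alpha\in\mathcal A$ and $|z|<L$. It is invertible at $\alpha=0$, $z=iL/2$ by (b), so it is Fredholm of index zero throughout.

Now fix $z$ and suppose that $Q_{\nu,\alpha}(z)$ is invertible for some $\alpha$. By the analytic Fredholm theorem, the set of $\alpha$ where invertibility fails is discrete. By (2.2), this set is invariant under small real translations. It is therefore empty. ∎

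## 4. Proof of convergence

Let $\mathcal P=\{\mu p:\ p\text{ a polynomial in }y,v\}$, a dense subspace of $H$. Put
$$D_\nu(z)=\det{}_2\big(I+\sigma(A_\nu-iz)^{-1}K\big).$$

**Theorem 4.** *The function $D$ continues holomorphically to $\Omega$. On any open $\Omega'\Subset\Omega$, the function $D_\nu$ is holomorphic for small $\nu>0$, and $D_\nu\to D$ uniformly as $\nu\to0$.*

*For $f,g\in\mathcal P$, the function $\langle(P_0-z)^{-1}f,g\rangle_H$ continues meromorphically to $\Omega$. It is the limit of $\langle(P_\nu-z)^{-1}f,g\rangle_H$, locally uniformly off the zeros of $D$. These zeros are exactly the points at which one of the continued functions has a pole.*

*Proof.* Wherever $Q_{\nu,\alpha}(z)$ is invertible, put
$$D_{\nu,\alpha}(z)=\det{}_2\big(I+\sigma Q_{\nu,\alpha}(z)^{-1}m_\alpha K_\alpha\big).$$
By Lemma 3, $D_{0,i\theta}$ is holomorphic on $\Omega$.

Let $z\in\Omega'$ and let $\nu>0$ be small. By Lemmas 3 and 4, $D_{\nu,\alpha}(z)$ is defined and holomorphic for all $\alpha\in\mathcal A$. By (2.2) it is constant for real $\alpha$. Hence
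$$D_{\nu,i\theta}(z)=D_{\nu,0}(z)=D_\nu(z).\tag{4.1}$$

For $u\in C_c^\infty$, Lemma 3 gives, in $H$,
$$Q_{\nu,i\theta}^{-1}Q_{0,i\theta}u-u=-\nu Q_{\nu,i\theta}^{-1}m_{i\theta}N_{i\theta}u=O(\nu).$$
The functions $Q_{0,i\theta}u$ are dense in $X_0'$, and the inverses are uniformly bounded. So $Q_{\nu,i\theta}^{-1}\to Q_{0,i\theta}^{-1}$ strongly from $X_0'$ to $H$. After composition with $m_{i\theta}K_{i\theta}$, the convergence holds in the Hilbert–Schmidt norm. By (4.1) and Vitali's theorem, $D_\nu\to D_{0,i\theta}$ locally uniformly on $\Omega$.

The same argument with $\alpha=0$, using (b) in place of Lemma 3, shows that $D_\nu\to D$ for $\operatorname{Im}z>0$. Thus $D_{0,i\theta}$ is the required continuation. It is not identically zero, since $D(z)\ne0$ for large $\operatorname{Im}z$.

Next, if $D_\nu(z)\ne0$, then
$$\langle(P_\nu-z)^{-1}f,g\rangle_H=ie^{2\alpha}\int\big[(Q_{\nu,\alpha}(z)+\sigma m_\alpha K_\alpha)^{-1}m_\alpha f_\alpha\big]\,\overline{g_{\bar\alpha}}\;m_\alpha\,dy\,dv.\tag{4.2}$$
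For real $\alpha$ this is a change of variables, and it extends to $\mathcal A$ by holomorphy. Letting $\nu\to0$ at $\alpha=i\theta$ and at $\alpha=0$, as above, gives the continuation and the convergence.

At $\nu=0$, $\alpha=i\theta$, the inverse in (4.2) has poles exactly at the zeros of $D$. Polynomial multiples of a decaying complex Gaussian are dense in $H$. Each pole therefore appears in (4.2) for some $f,g\in\mathcal P$. ∎

*Proof of Theorem 1.* Put $r(z)=(-iA_\nu-z)^{-1}$ and $V=-i\sigma K$. For small $\nu$, the function $r$ is holomorphic near $\overline U$ and $D_\nu=\det_2(I+rV)$. So the spectrum of $P_\nu$ there is the zero set of $D_\nu$. We have
$$(P_\nu-z)^{-1}=r-rVr+rV(P_\nu-z)^{-1}Vr,\qquad \partial_z\log D_\nu=-\operatorname{tr}\big(rV(P_\nu-z)^{-1}Vr\big).$$
Integrating over $\partial U$ shows that the rank of the Riesz projection equals the number of zeros of $D_\nu$ in $U$. Theorem 4 and Rouché's theorem finish the proof. ∎

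## 5. A damped mode

We now prove Theorem 2. A function is called *odd* if it changes sign under $Z\mapsto-Z$. All operators in (4.2) preserve this parity.

In Steps 1 and 2, the symbols $x,v,m,\mu,\Phi,T,\mathcal G$ denote the scaled objects, obtained by replacing $Z$ with $e^{i\theta}Z$. Integrals in $x$ run along the curve $y\mapsto x(e^{i\theta}y)$. Identities between the explicit holomorphic functions below are unaffected by the scaling. By Cauchy's theorem, so are their integrals.

*Step 1: inverting the transport operator.* Write $Z=\rho(\sin\psi,\cos\psi)$, so that $R=\partial_\psi$. For odd $u$ and $f$, integrating $(T-iz)u=f$ over half a turn gives
$$\big(1+e^{iz\tau(\rho)/2}\big)u(\rho,\psi)=\int_{\psi-\pi}^\psi\exp\Big(iz\int_s^\psi m\Big)\,mf\,ds.\tag{5.1}$$
Conversely, (5.1) defines the unique odd solution when the factor on the left is nonzero.

Let $z\in\mathcal C_\delta\cup\{0\}$ with $\delta$ small. Then $\operatorname{Im}(zm)\ge-C|z|$, so the exponential on the right is bounded. The factor on the left is bounded away from zero: for $\rho\le1$ the number $z\tau$ is small, and for $\rho\ge1$ we have $\operatorname{Im}(z\tau)\ge c|z\tau|$. The solution $u=E(z)f$ therefore satisfies
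$$\sup_{|Z|=\rho}|E(z)f|\le C\langle\rho\rangle\sup_{|Z|=\rho}|f|.\tag{5.2}$$
With $E_0=E(0)$, uniqueness gives $E(z)=E_0+izE_0E(z)$. It also shows that $E_0$ reverses parity in $v$.

*Step 2: a zero of $D$.* On bounded continuous even functions $a(y)$, with the supremum norm, define
$$M(z)a=-\mathcal GE(z)(v\mu a).$$
If $a=\sigma M(z)a\ne0$, then $u=-E(z)(v\mu a)$ is a nonzero odd element of the kernel of $Q_{0,i\theta}(z)+\sigma m_{i\theta}K_{i\theta}$.

The operator $\mathcal G$ annihilates functions that are odd in $v$. By (5.2) and the Gaussian decay of $\mu$,
$$M(z)=M_0+z^2M_2+O(|z|^3),\qquad M_0a=-\mathcal GE_0(v\mu a),\quad M_2a=\mathcal GE_0^3(v\mu a).$$
Let $\phi=\int_0^xa\,dx$. Since $T(\mu\phi)=v\mu a$, we have
$$M_0a=\int_x^\infty e^{-\Phi}\phi\,dx ,$$
so $M_0$ is compact. The equation $M_0a=a$ implies $\phi''+e^{-\Phi}\phi=0$ with $\phi(0)=0$, whose solutions are the multiples of $\Phi'$. Thus $\ker(M_0-1)$ is spanned by $a_0=\Phi''=e^{-\Phi}$.

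Put $\ell(a)=\int aa_0\,dx$. Two integrations by parts give $\ell(M_0a)=\ell(a)$, and $\ell(a_0)=\int e^{-2\Phi}dx=4\sqrt2/3\neq0$. So the eigenvalue $1$ is algebraically simple.

From
$$T(\mu\Phi')=v\mu a_0,\qquad T(\mu v)=-\mu\Phi',\qquad T(\mu x)=\mu v$$
we get $E_0^3(v\mu a_0)=-\mu x$. Hence
$$\ell(M_2a_0)=\int x\Phi'e^{-\Phi}dx=\int e^{-\Phi}dx=2\sqrt2 .$$
It follows that $M(z)$ has an eigenvalue
$$\gamma(z)=1+\tfrac32z^2+O(|z|^3),$$
holomorphic in $\mathcal C_\delta$ for small $\delta$.

Let $z_0=\sqrt{2(1-\sigma)/3}$. For $|z-z_0|\le z_0\delta/2$,
$$\sigma\gamma(z)-1=\tfrac32(z^2-z_0^2)+O(z_0^3).$$
Rouché's theorem on the circle $|z-z_0|=Cz_0^2$, with $C$ large, gives a solution $z(\sigma)=z_0+O(z_0^2)$ of $\sigma\gamma(z)=1$. This is a zero of $D$. The associated kernel contains an odd function, so the density argument in the proof of Theorem 4 gives odd $f,g\in\mathcal P$ whose continued matrix element has a pole at $z(\sigma)$.

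*Step 3: reduction to an embedded eigenvalue.* From now on nothing is scaled, and $\tau$ denotes the real period. For odd $u\in H$, let $\phi=\int_0^x\mathcal Gu\,dx$ and $Su=-\mu\phi$. Then
$$K=-TS,\qquad \langle Su,u'\rangle_H=\int\mathcal Gu\,\overline{\mathcal Gu'}\,dx .$$
The function $\Phi'$ is positive on $(0,\infty)$ and solves $-\phi''=e^{-\Phi}\phi$. Therefore
$$\int_0^\infty\big(|\phi'|^2-e^{-\Phi}|\phi|^2\big)dx=\int_0^\infty(\Phi')^2\,|(\phi/\Phi')'|^2dx\ge0 .$$
This says that $\|Su\|_H^2\le\langle Su,u\rangle_H$, so $0\le S\le1$.

For $0<\sigma<1$, the operator $P_0=-iT(I-\sigma S)$ on odd functions is thus self-adjoint for the equivalent inner product $\langle(I-\sigma S)\cdot,\cdot\rangle_H$. (This is the classical energy form of Antonov; compare [HRS].) The pole found in Step 2 therefore has $\operatorname{Im}z(\sigma)\le0$. If it is real, the spectral theorem shows that it is an eigenvalue of $P_0$ with an odd eigenfunction.

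*Step 4: there is no such eigenvalue.* Suppose that odd eigenfunctions $u$ exist along a sequence with $\sigma\to1$ and $z\to0^+$. Put $a=\sigma\mathcal Gu$, so that $(T-iz)u=-v\mu a$.

Since $\tau$ is strictly increasing, (5.1) shows that $a=0$ would force $u=0$. We may therefore normalize $\|a\|_\infty=1$. Let $\phi=\int_0^xa\,dx$ and $u_1=u+\mu\phi$. Then $(T-iz)u_1=-iz\mu\phi$, and on almost every circle
$$\big(1+e^{iz\tau/2}\big)u_1=-iz\mu J,\qquad J(\rho,\psi)=\int_{\psi-\pi}^\psi\exp\Big(iz\int_s^\psi m\Big)\,m\phi\,ds .$$
The function $J$ is $C^1$, and $|J|+|\partial_\rho J|\le C\langle\rho\rangle^n$ with $C,n$ independent of the sequence.

The function $m$ increases with $|y|$, and $m'\to\pm1/\sqrt2$ as $y\to\pm\infty$. Hence $\tau'\ge c$ for $\rho\ge1$. Define $\rho_j$ by $z\tau(\rho_j)=2\pi(2j-1)$ for $j\ge1$. These are the zeros of $1+e^{iz\tau/2}$. Since $u_1$ is locally square integrable,
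$$J(\rho_j,\cdot)=0.\tag{5.3}$$

Where $|1+e^{iz\tau/2}|\ge1$, we have $|u_1|\le Cz\mu\langle\rho\rangle^n$. Elsewhere $\rho\ge c/z$, and some $\rho_j\le C\rho$ satisfies $|1+e^{iz\tau/2}|\ge cz|\rho-\rho_j|$. There (5.3) gives $|u_1|\le C\mu\rho^n$. In both cases
$$|u_1|\le Cz\mu\langle\rho\rangle^{n+1}.$$

It follows that $a=\sigma M_0a+O(z)$ uniformly. Because $u$ is odd, $\mathcal Gu$ can be written as an integral over $y'>|y|$, and so $|a|+|\partial_ya|\le Ce^{-y^2/4}$.

A subsequence therefore converges, uniformly and in $L^1(dx)$, to a fixed point of $M_0$ of norm one. As in Step 2, this fixed point is a multiple of $\Phi''$. After multiplication by a unimodular constant, $\phi\to\Phi'$ uniformly on $\mathbb R$.

Let $x(t)\ge0$, $0\le t\le\pi/z$, be the half orbit of radius $\rho_1$. Then (5.3) gives
$$0=\operatorname{Im}J(\rho_1,\pi)=\int_0^{\pi/z}\sin(zt)\,\Phi'(x(t))\,dt+o(1/z).$$
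The integrand is nonnegative. The function $x(t)$ is concave and its maximum tends to infinity, so $\Phi'(x(t))\to\sqrt2$ on the middle third of the interval. The integral is thus at least $c/z$, a contradiction. This proves Theorem 2. ∎

## 6. Horizontal wave vectors

Let $w\in\mathbb R^2$ be the horizontal velocity and $\mu_w=(2\pi)^{-1/2}e^{-|w|^2/4}$. Linearize the three-dimensional system at $\sigma\mu^2\mu_w^2$. On perturbations with horizontal wave vector $k\ne0$ we obtain
$$P_\nu^k=-i(A_\nu+B_\nu+\sigma\mathcal V\mathcal J),\qquad B_\nu=ik\cdot w+\nu\big(-\Delta_w+\tfrac14|w|^2-1\big),$$
acting on $L^2(\mathbb R^4_{x,v,w})$, where
$$\mathcal Ju=(\partial_x^2-|k|^2)^{-1}\iint\mu\mu_wu\,dv\,dw,\qquad \mathcal V\phi=\mu\mu_w(v\partial_x+ik\cdot w)\phi .$$
Here $-(A_\nu+B_\nu)$ means the generator of the product semigroup. The operator $\mathcal J:L^2\to H^2(\mathbb R)$ is bounded, and $\mathcal V:H^2(\mathbb R)\to L^2$ is Hilbert–Schmidt. Put
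$$M_\nu^k(z)=\mathcal J(A_\nu+B_\nu-iz)^{-1}\mathcal V,\qquad D_\nu^k=\det{}_2(I+\sigma M_\nu^k),\qquad D^k=D_0^k .$$

*Proof of Theorem 3.* For $\nu>0$, completing the square shows that $B_\nu$ has eigenvalues $|k|^2/\nu+\nu n$, $n\ge0$. It has compact resolvent and generates a holomorphic semigroup. Since $e^{-tA_\nu}$ is a contraction, $A_\nu+B_\nu-iz$ is invertible for $\operatorname{Im}z>-|k|^2/\nu$.

A Gaussian computation gives
$$g_\nu(t):=\int\mu_we^{-tB_\nu}\mu_w\,dw=\exp\big(-|k|^2\nu^{-2}(\nu t-1+e^{-\nu t})\big),\qquad g_0(t)=e^{-|k|^2t^2/2}.$$
Since $B_\nu\mu_w=ik\cdot w\,\mu_w$,
$$M_\nu^k(z)\phi=(\partial_x^2-|k|^2)^{-1}\int_0^\infty e^{izt}\int\mu\,e^{-tA_\nu}\big[\mu\,(g_\nu v\phi'-g_\nu'\phi)\big]\,dv\,dt .$$
We have
$$g_\nu+|g_\nu'|\le C\langle t\rangle\exp\big(-\tfrac13|k|^2\min(t^2,t/\nu)\big).$$
The strong resolvent convergence proved in §4 and the Trotter–Kato theorem give $e^{-tA_\nu}\to e^{-tT}$ strongly. So $M_0^k$ is entire. By dominated convergence, $M_\nu^k\to M_0^k$ in the Hilbert–Schmidt norm, locally uniformly on $\mathbb C$. Eigenvalues are now counted as in the proof of Theorem 1.

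Let $\sigma=1$ and $\mathcal L=T+ik\cdot w$. Since $\mathcal V\phi=\mathcal L(\mu\mu_w\phi)$, the equation $(I+M_0^k(z))\phi=0$ becomes
$$\big(-\partial_x^2+|k|^2-e^{-\Phi}\big)\phi=iz\int_0^\infty e^{izt}\iint\mu\mu_we^{-t\mathcal L}(\mu\mu_w\phi)\,dv\,dw\,dt.\tag{6.1}$$
The ground state of $-\partial_x^2-e^{-\Phi}$ is $\operatorname{sech}(x/\sqrt2)$, with eigenvalue $-1/2$. So $D^k(0)=0$ at $|k|=1/\sqrt2$, the classical Jeans threshold of the slab. The function $D^k$ is not identically zero and depends continuously on $k$. By Hurwitz's theorem it has a zero near $0$ for all nearby $k$.

Suppose that $|k|>1/\sqrt2$ and that this zero has $\operatorname{Im}z\ge0$. Pair (6.1) with $\phi$. The left side is positive. For $\operatorname{Im}z>0$ the right side equals
$$\int\frac{z}{\omega-z}\,p(\omega)\,d\omega=\int\frac{z^2}{\omega^2-z^2}\,p(\omega)\,d\omega ,$$
and for real $z$ it is the boundary value of this expression. Here $p$ is the convolution of a Gaussian with the spectral measure of $\mu\phi$ for $-iT$. It is smooth and positive, and it is even by the symmetry $v\mapsto-v$.

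The expression is nonreal if $z^2\notin\mathbb R$, negative if $z^2<0$, and zero if $z=0$. For real $z\ne0$ its imaginary part is $\pi zp(z)\ne0$. In no case is it positive, so $\operatorname{Im}z<0$. ∎

## References

[AC] J. Aguilar and J. M. Combes, *A class of analytic perturbations for one-body Schrödinger Hamiltonians*, Comm. Math. Phys. 22 (1971).

[Bo] F. Bouchut, *Hypoelliptic regularity in kinetic equations*, J. Math. Pures Appl. 81 (2002).

[DZ] S. Dyatlov and M. Zworski, *Stochastic stability of Pollicott–Ruelle resonances*, Nonlinearity 28 (2015).

[FHR] E. Faou, R. Horsin and F. Rousset, *On linear damping around inhomogeneous stationary states of the Vlasov-HMF model*, arXiv:2105.02484.

[FP] J.-B. Fouvry and S. Prunet, *Linear response theory and damped modes of stellar clusters*, arXiv:2105.01371.

[GZ] J. Galkowski and M. Zworski, *Viscosity limits for zeroth-order pseudodifferential operators*, Comm. Pure Appl. Math. 75 (2022).

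[HRS] M. Hadžić, G. Rein and C. Straub, *On the existence of linearly oscillating galaxies*, Arch. Ration. Mech. Anal. 243 (2022).

[HRSS] M. Hadžić, G. Rein, M. Schrecker and C. Straub, *Damping versus oscillations for a gravitational Vlasov–Poisson system*, Arch. Ration. Mech. Anal. 249 (2025).

[JW] M. Jézéquel and J. Wang, *Orr–Sommerfeld equation and complex deformation*, arXiv:2503.22274.

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[LB] A. Lenard and I. B. Bernstein, *Plasma oscillations with diffusion in velocity space*, Phys. Rev. 112 (1958).

[NB] C. S. Ng and A. Bhattacharjee, *Landau modes are eigenmodes of stellar systems in the limit of zero collisions*, arXiv:2109.07806.

[NBS] C. S. Ng, A. Bhattacharjee and F. Skiff, *Kinetic eigenmodes and discrete spectrum of plasma oscillations in a weakly collisional plasma*, Phys. Rev. Lett. 83 (1999).

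[PS] E. V. Polyachenko and I. G. Shukhman, *Dynamics of stellar systems with collisions: eigenvalues and eigenfunctions in nearly collisionless limit*, arXiv:2502.13279.

[Si] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.

[Sp] L. Spitzer, *The dynamics of the interstellar medium. III. Galactic distribution*, Astrophys. J. 95 (1942).

[Wa] X. P. Wang, *Resonances of the Kramers–Fokker–Planck operator*, arXiv:2611.12272.

[WB] L. M. Widrow and G. Bonner, *Vertical oscillations of fluid and stellar disks*, arXiv:1503.05741.

[We] M. D. Weinberg, *Weakly damped modes in star clusters and galaxies*, Astrophys. J. 421 (1994).

[Wn] A. Weinstein, *Asymptotics of eigenvalue clusters for the Laplacian plus a potential*, Duke Math. J. 44 (1977).

[Z1] M. Zworski, *Semiclassical Analysis*, AMS, 2012.

[Z2] M. Zworski, *Scattering resonances as viscosity limits*, arXiv:1505.00721.
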